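\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tc}{\underline t^{c}}
\newcommand{\ts}{\underline t^{s}}
\newcommand{\tx}{\underline t^{*}}

\begin{document}

\title{Test-Optional Admissions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A college under social pressure can gain by letting applicants withhold their test scores. Dessein, Frankel, and Kartik find the best such policy, with separate arguments for a college that is less selective than society and one that is more selective. Can one argument deliver both results? This paper derives both, including the formula for the optimal imputed score, from a single expression for the college's gain over mandatory testing. The proof uses no derivatives and covers continuous and discrete scores at once.
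\end{abstract}

\section{Introduction}

Test-optional admissions have become common in the United States, even though a college that collects scores is free to ignore them. \citet{DFK}, hereafter DFK, attribute the practice to social pressure. Their college pays a cost whenever ``society'' would have decided a case differently, and unseen scores leave society with less to dispute. The college controls which scores are seen by announcing the score it will impute to non-submitters.

DFK's main result, their Propositions 2 and 3, characterizes the optimal policy when the imputation can be chosen freely.\footnote{Numbering and comparisons refer to the arXiv version of DFK.} A college that is less selective than society either admits everyone without seeing scores or reproduces the test-mandatory outcome. A college that is more selective admits exactly the submitters, and imputes a score between its test-mandatory threshold and the threshold it would use without pressure.

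This paper gives a short proof of that characterization. The idea, illustrated in Section \ref{sec:example}, is to compute exactly how much disagreement cost is saved by hiding scores. Each hidden student whom society would admit adds to the savings, in proportion to society's utility from that student, until the savings hit a cap. The cap does not depend on the policy. Against the savings stand the college's admission mistakes. Once both are written down, the characterization comes down to the sign of the college's own utility.

DFK's proof first solves for the acceptance rule and establishes a three-part lemma on splitting pools of students. It then signs payoff derivatives region by region for the less selective college. For the more selective college, it verifies a candidate imputation in three cases, two of which are split further. It is written for scores with a density, with the remark that it extends to other distributions. The proof here replaces these steps with one identity, one inequality that bounds every policy, and one monotonicity argument shared by both kinds of college. Section \ref{sec:analysis} states the results, and Appendix \ref{app:main} proves them from the primitives.

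\paragraph{Related literature.} The model and the characterization are DFK's, and theirs is the only earlier proof that I know of. I also take two ideas from them: the college's ex-post utility, and the observation that pooling saves disagreement cost only when the pool straddles society's threshold. My formula for the savings makes that observation quantitative. It is the textbook value of perfect information in a two-action problem \citep[e.g.,][]{RS}, computed for society.

Pooling the states on one side of a cutoff is known as censorship in the literature on Bayesian persuasion \citep{KG}. Censorship is optimal when the sender's utility is S-shaped in the posterior mean; see \citet{KMZ}, and \citet{Kol} and \citet{DM} for duality methods. \citet{KLZ} treat deterministic monotone signals with a discrete state. The more selective college has a kinked mirror image of such a utility. For the less selective college, however, those results point to pooling the high scores, which no imputation can do. No result from this literature is used below.

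\section{An Illustrative Example}
\label{sec:example}

Let the score $t$ be uniform on $[0,100]$. Admission is worth $t-30$ to society and $t-70$ to the college, which puts weight one on disagreement. Under mandatory testing, the college admits when the sum $2t-100$ is positive, that is, above $50$.

\paragraph{What does hiding scores save?} Suppose that scores up to $\tau$ are withheld and the non-submitters are rejected. A student with $t>30$ who enters the pool no longer provokes society's objection of $t-30$. This works only while society agrees with rejecting the pool, which is until $\tau=60$. By then the savings are $4.5$, which is also society's total loss from admitting the students below $30$. Further pooling saves nothing.

\paragraph{What does it cost?} Rejecting a student with $t>50$ costs $2t-100$. Up to $60$, the saving of $t-30$ exceeds this cost; beyond $60$, only the cost remains. So the best cutoff is $60$.

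Now let the college's utility be $t-10$, so that it admits above $20$ under mandatory testing. The cost of rejecting such a student, $2t-40$, always exceeds the saving. But the college can instead hide all scores and admit everyone. That saves $4.5$, while admitting the students below $20$ costs only $4$.

\section{A Model of Social Pressure}
\label{sec:model}

\subsection{Primitives}

DFK's college can optimize separately at each value of a student's non-test observables. I fix that value and omit it from the notation.

\paragraph{Scores and preferences.} The score $t\in\mathbb R$ has distribution $F$ with a finite mean. As in DFK, $F$ is continuous, or else discrete without accumulation points. Admission gives the college underlying utility $u^c(t)$ and society utility $u^s(t)$; rejection gives both zero. These functions are affine and strictly increasing, and their zeros $\tc$ and $\ts$ are the two parties' \emph{bars}. Write $z^+:=\max\{z,0\}$, $z^-:=\max\{-z,0\}$, and $\E[f;\,t\le\tau]:=\E[f(t)\mathbf 1\{t\le\tau\}]$.

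\paragraph{Admissions policies.} A \emph{policy} consists of an imputation $\tau\in[-\infty,\infty]$ and a nondecreasing acceptance rule $\alpha:[-\infty,\infty]\to[0,1]$. Students with $t>\tau$ submit their scores. The others form the \emph{pool}, and the college treats them as having score $\tau$. A student is therefore admitted with probability
\[
a(t):=\alpha(\max\{t,\tau\}).
\]
Society's estimate of the score is $m=t$ for a submitter and $m=L(\tau):=\E[t\mid t\le\tau]$ for the pool. When $F(\tau)=0$, let $L(\tau)$ be the infimum of the support of $F$, so that $L$ is nondecreasing everywhere.

\paragraph{College's problem.} Society's disagreement with the decision $A\in\{0,1\}$ is $u^s(m)^+$ after a rejection and $u^s(m)^-$ after an admission. Equivalently,
\begin{equation}
\label{eq:d}
d(m,A)=u^s(m)^+-A\,u^s(m).
\end{equation}
Given the intensity of social pressure $\delta>0$, the college commits to a policy to maximize
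\[
\Pi:=\E\left[A\,u^c(t)-\delta\, d(m,A)\right].
\]

\subsection{The Test-Mandatory Benchmark}

Let
\[
g:=\delta u^s \qquad\text{and}\qquad h:=u^c+\delta u^s .
\]
Up to scale, $h$ is DFK's \emph{ex-post utility}. Its zero $\tx$ lies between $\tc$ and $\ts$. Under test mandatory $m=t$, so by \eqref{eq:d} the decision $A$ pays $Ah(t)-g(t)^+$. The college optimally admits the students with $t>\tx$ and obtains
\[
\Pi^M:=\E[h^+]-\E[g^+].
\]

\section{Optimal Test-Optional Policies}
\label{sec:analysis}

\subsection{The Gain from Hiding Scores}

Call $G:=\Pi-\Pi^M$ the \emph{gain} from a policy.

\begin{lemma}
\label{lem:gain}
The gain from any policy is
\begin{equation}
\label{eq:gain}
G=S(\tau)-\E[(1-a)h^+]-\E[a\,h^-],
\quad\text{where}\quad
S(\tau):=\min\left\{\E[g^+;\,t\le\tau],\ \E[g^-]\right\}.
\end{equation}
\end{lemma}

Here $S(\tau)$ is the savings, which grow with the pool until they reach the cap $\E[g^-]$. The other two terms are the losses from rejecting students above $\tx$ and from admitting students below it.

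\subsection{Flexible Imputation}

Two kinds of policy matter. The \emph{cutoff policy} at $\tau$ imputes $\tau$ and accepts exactly the scores strictly above $\tau$, so it rejects the pool. The \emph{admit-all policy} imputes $\infty$ and accepts everyone.

\paragraph{A less selective college.} The first result is DFK's Proposition 2, with a criterion added for which alternative applies.

\begin{proposition}
\label{prop:less}
Suppose $\tc<\tx<\ts$. Then at least one of the following is optimal:
\begin{enumerate}
\item the admit-all policy;
\item the cutoff policy at $\tx$, which reproduces the test-mandatory admissions and payoff.
\end{enumerate}
The admit-all policy is optimal if and only if $\E[h^-]\le\min\{\E[g^+],\E[g^-]\}$.
\end{proposition}

Intuitively, moving a student into a rejected pool saves at most $g^+$ and costs $h^+$. Since $h-g=u^c$, this cannot pay above the college's own bar.

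\paragraph{A more selective college.} Following DFK, let $t^\circ$ be any solution to $L(t^\circ)=\ts$. Set $t^\circ=\infty$ if $L<\ts$ on all of $\mathbb R$, and $t^\circ=-\infty$ if $L>\ts$ on all of $\mathbb R$. This defines $t^\circ$ unless $L$ jumps over $\ts$ at an atom of $F$. The second result is DFK's Proposition 3, together with their formula for the imputation.

\begin{proposition}
\label{prop:more}
Suppose $\ts<\tx<\tc$. Then the cutoff policy at some $\tau\in[\tx,\tc]$ is optimal. Whenever $t^\circ$ is defined, one can take
\begin{equation}
\label{eq:tau}
\tau=\max\left\{\tx,\ \min\{t^\circ,\tc\}\right\}.
\end{equation}
\end{proposition}

In words, the college raises the cutoff from $\tx$ until either the savings reach their cap, at $t^\circ$, or the cutoff reaches its own bar.

\section{Further Results}
\label{sec:further}

The two observations in this section are not needed for Propositions \ref{prop:less} and \ref{prop:more}.

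\subsection{Other Optimal Policies}

The optimal imputation need not be unique, for instance when the support of $F$ has gaps. But the admissions pattern in Proposition \ref{prop:more} is necessary for optimality.

\begin{proposition}
\label{prop:necessary}
Suppose $\ts<\tx<\tc$. For every optimal policy, there is $k\in[\tx,\tc]$ such that $a(t)=\mathbf 1\{t>k\}$ for $F$-almost every $t\ne\tx$.
\end{proposition}

\subsection{Arbitrary Score Distributions}

The assumption that $F$ is continuous or discrete is used only to attain a maximum in Proposition \ref{prop:more}. For any $F$ with a finite mean, the same proof gives Proposition \ref{prop:less}. It also shows that a more selective college can match or beat any policy with a cutoff in $[\tx,\tc]$, and that \eqref{eq:tau} is optimal whenever $t^\circ$ is defined. Existence of an optimum can otherwise fail.

\begin{example}
Let $\delta=1$, $u^s(t)=t$, and $u^c(t)=t-4$, so that $[\tx,\tc]=[2,4]$. With probability $1/3$ each, the score is $-3$, is $3$, or is drawn uniformly from $[2,3]$. Then $\E[g^-]=\E[h^+]=1$. By \eqref{eq:gain}, a cutoff $\tau\in[2,3)$ gains $\frac13\int_2^\tau(4-t)\,\mathrm dt$, and a cutoff in $[3,4]$ gains $0$. The supremum, $1/2$, is not attained.
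\end{example}

\section{Conclusion}

Hiding scores saves the college the value those scores would have had to society, scaled by the intensity of social pressure. For a pool of low scores, that value is a running total with a fixed cap. Setting it against the college's admission mistakes yields both halves of DFK's characterization.

\appendix

\section{Proofs}

\subsection{Proofs for Section \ref{sec:analysis}}
\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:gain}]
Outside the pool, $m=t$. On the pool, $a$ is constant and $g(m)$ is the average of $g(t)$. Hence $\E[a\,g(m)]=\E[a\,g(t)]$, and \eqref{eq:d} gives $\Pi=\E[ah]-\E[g(m)^+]$. Since $h^+-ah=(1-a)h^++a\,h^-$, it remains to show that $\E[g^+]-\E[g(m)^+]=S(\tau)$. The submitters cancel from this difference, leaving
\[
\E[g^+;\,t\le\tau]-\big(\E[g;\,t\le\tau]\big)^+
=\min\left\{\E[g^+;\,t\le\tau],\ \E[g^-;\,t\le\tau]\right\},
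\]
because $y-(y-z)^+=\min\{y,z\}$. If $\tau\ge\ts$, the second entry is $\E[g^-]$, as required. If $\tau<\ts$, both this minimum and $S(\tau)$ are zero.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:less} and \ref{prop:more}]
Define
\[
R(\tau):=S(\tau)-\E[h^+;\,t\le\tau]
\qquad\text{and}\qquad
B:=S(\infty)-\E[h^-].
\]
By \eqref{eq:gain}, the cutoff policy at any $\tau\ge\tx$ gains $R(\tau)$, and the admit-all policy gains $B$. Now take any policy and let $p:=\alpha(\tau)$. Then $a=p$ on the pool and $a\ge p$ everywhere. As $S$ is nondecreasing, \eqref{eq:gain} yields
\begin{equation}
\label{eq:bound}
G\ \le\ S(\tau)-(1-p)\,\E[h^+;\,t\le\tau]-p\,\E[h^-]\ \le\ (1-p)R(\tau)+pB .
\end{equation}

For $\tau\le\tx$ we have $R(\tau)=S(\tau)$, so $R$ is nondecreasing up to $\tx$. Also, $R=\min\{R_1,R_2\}$, where
\[
R_1(\tau):=\E[g^+-h^+;\,t\le\tau]
\qquad\text{and}\qquad
R_2(\tau):=\E[g^-]-\E[h^+;\,t\le\tau].
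\]
Since $h-g=u^c$, the function $R_1$ is nondecreasing up to $\tc$ and nonincreasing from $\tc$ on. The function $R_2$ is nonincreasing everywhere. So $R$ is nonincreasing from $\tc$ on. Moving $\tau$ to the nearest point of
\[
I:=\big[\tx,\ \max\{\tx,\tc\}\big]
\]
therefore cannot lower $R$. By \eqref{eq:bound}, \emph{every policy is matched or beaten by the admit-all policy or by a cutoff in $I$}.

\medskip
\noindent\underline{Less selective college.} Here $I=\{\tx\}$, and $R(\tx)=S(\tx)=0$ because $\tx<\ts$. So the admit-all policy is optimal if and only if $B\ge0$, and otherwise the cutoff at $\tx$ is optimal. This proves Proposition \ref{prop:less}.

\medskip
\noindent\underline{More selective college.} Here $I=[\tx,\tc]$. Wherever $g<0$ we have $u^c<0$, and hence $h<g$. Thus $g^-\le h^-$, and
\begin{equation}
\label{eq:B}
B\ \le\ \E[g^-]-\E[h^-]\ \le\ 0\ \le\ S(\tx)=R(\tx).
\end{equation}
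So any maximizer of $R$ on $I$ is an optimal cutoff. One exists, because on $I$ the function $R$ is continuous if $F$ is continuous, and takes finitely many values if $F$ is discrete.

Finally, every $\tau\in I$ exceeds $\ts$, so
\[
R_1(\tau)-R_2(\tau)=\E[g;\,t\le\tau]=F(\tau)\,g(L(\tau)).
\]
On $I$, then, $R$ equals the nondecreasing function $R_1$ for $\tau\le t^\circ$ and the nonincreasing function $R_2$ for $\tau\ge t^\circ$. It is maximized at the point of $I$ nearest to $t^\circ$, which is \eqref{eq:tau}.
\end{proof}

\subsection{Proof for Section \ref{sec:further}}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
Take an optimal policy, so that $G=\max R\ge0$, and let $p=\alpha(\tau)$.

If $p>0$, then \eqref{eq:bound} forces $B\ge0$. Since $g^-<h^-$ below $\tx$, \eqref{eq:B} then implies $\Pr(t<\tx)=0$. Hence $S\equiv0$ and $G=-\E[(1-a)h^+]$. So $a=1$ almost everywhere above $\tx$, and $k=\tx$ works.

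If $p=0$, then \eqref{eq:gain} reads $G=R(\tau)-\E[(1-a)h^+\mathbf 1\{t>\tau\}]-\E[a\,h^-]$. So $\tau$ maximizes $R$ and both expectations vanish. It follows that $a(t)=\mathbf 1\{t>k\}$ for almost every $t\ne\tx$, with $k=\max\{\tau,\tx\}$. If $k>\tc$, then $(\tc,\tau]$ has probability zero, since otherwise both $R_1$ and $R_2$ would be strictly higher at $\tc$ than at $\tau$. In that case $k$ can be replaced by $\tc$.
\end{proof}

\end{document}
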